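\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cZ}{\mathcal Z^{\mathrm{sv}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Single-Valued Zeta Values and the Spectrum of Regular Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

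\begin{document}

\begin{abstract}
Let $R_N$ be the regular $N$-gon of area $\pi$. Its first Dirichlet eigenvalue, which is the sharp constant in the polygonal Faber--Krahn inequality, has an asymptotic expansion
\[
\lambda_1(R_N)\sim\lambda\Bigl(1+\sum_{n\ge3}C_n(\lambda)N^{-n}\Bigr),\qquad \lambda=j_{0,1}^2 .
\]
Berghaus, Georgiev, Monien and Radchenko conjectured that the coefficients of the polynomial $C_n$ are \emph{single-valued} multiple zeta values of weight $n$, and checked this for $n\le14$. We prove the conjecture. We also show that it holds for the whole spectrum: every Dirichlet eigenvalue and every Neumann eigenvalue of $R_N$, whether or not its limit on the disk is radial, has a complete expansion with single-valued coefficients. The proof doubles the fundamental triangle of $R_N$ into a sphere with three cone points and solves the eigenvalue equation there by single-valued polylogarithms.
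\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $\Omega\subset\R^2$, consider the Dirichlet and Neumann eigenvalue problems
\begin{equation}\label{eq:problems}
-\Delta u=\lambda u\ \text{ in }\Omega,\quad u=0\ \text{ on }\partial\Omega,
\qquad\quad
-\Delta u=\mu u\ \text{ in }\Omega,\quad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
Throughout, $R_N$ is the regular $N$-gon of area $\pi$, centered at the origin. P\'olya and Szeg\H{o} \cite{PS} conjectured that $R_N$ minimizes $\lambda_1$ and maximizes the torsional rigidity $T$ among $N$-gons of that area. Gui, Hu and Li \cite{GHL} proved a quantitative torsion inequality for tangential polygons. The conjectures have since been settled for all simple polygons, by Wang \cite{Wang} for both functionals, by Bogosel, Bucur and Fragal\`a \cite{BBF} for $T$, and by Li \cite{Li} for $\lambda_1$.

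These theorems identify the optimal shape but not the optimal value. No closed form for $\lambda_1(R_N)$ is known when $N\ge5$, and what is used instead is its expansion in powers of $1/N$. It enters the proof by Dahne, G\'omez-Serrano and Pech-Alberich \cite{DGP} that $\lambda_1(R_N)$ decreases in $N$. It also enters the spectral criterion of \cite[Section~6]{GHL}, whose threshold is computed from the fact that the expansion has no term in $N^{-4}$.

The first terms were found by Molinari \cite{Molinari}, Grinfeld and Strang \cite{GS}, Boady \cite{Boady} and Jones \cite{Jones}. With $\lambda=j_{0,1}^2$ they read
\begin{equation}\label{eq:known}
\frac{\lambda_1(R_N)}{\lambda}=1+\frac{4\zeta(3)}{N^3}+\frac{(12-2\lambda)\zeta(5)}{N^5}+\frac{(8+4\lambda)\zeta(3)^2}{N^6}+\cdots .
\end{equation}
Berghaus, Georgiev, Monien and Radchenko \cite{BGMR} proved that the expansion exists to all orders for the radial eigenvalues of the disk, and that the coefficient of $N^{-n}$ is a polynomial in $\lambda$ whose coefficients are multiple zeta values of weight $n$. They computed these polynomials for $n\le14$ and found only elements of Brown's much smaller space $\cZ_n$ of \emph{single-valued} multiple zeta values. They conjectured that this holds for every $n$.

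The definition of $\cZ_n$ is recalled in Section~\ref{sec:formal}. These are finite-dimensional $\Q$-vector spaces of real numbers, with $\cZ_0=\Q$ and $\cZ_k\cZ_n\subset\cZ_{k+n}$. By \cite{Brown14,Schnetz},
\begin{equation}\label{eq:lowweight}
\cZ_1=\cZ_2=\cZ_4=0,\qquad \zeta(2k+1)\in\cZ_{2k+1}\quad(k\ge1),
\end{equation}
and for $n\le10$ the space $\cZ_n$ is spanned by products of odd zeta values.

We prove the conjecture and extend it to all eigenvalues. For $m\in\Z$, let $\cH_m$ be the space of functions satisfying
\[
u(e^{2\pi i/N}w)=e^{2\pi im/N}u(w).
\]
Denote by $\lambda_{m,l}(N)$ the $l$th Dirichlet eigenvalue of $R_N$ in $\cH_m$, and by $\mu_{m,l}(N)$ the $l$th positive Neumann eigenvalue in $\cH_m$. For fixed $k$ and large $N$, the first $k$ positive eigenvalues of either problem occur among a fixed finite set of these branches (Lemma~\ref{lem:convergence}). Let $j_{m,l}$ and $j'_{m,l}$ be the $l$th positive zeros of $J_{|m|}$ and $J'_{|m|}$.

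\begin{theorem}[Single-valued expansion of the spectrum]\label{thm:main}
For $n\ge1$ there exist
\[
C_n\in\cZ_n[X,Y],\qquad D_n\in\cZ_n[X,Y,(X-Y)^{-1}]
\]
with the following property. Fix $m\in\Z$ and $l,K\ge1$, and put $\lambda=j_{m,l}^2$ and $\mu=(j'_{m,l})^2$. Then, as $N\to\infty$,
\begin{align}
\lambda_{m,l}(N)&=\lambda\Bigl(1+\sum_{n=1}^K\frac{C_n(\lambda,m^2)}{N^n}\Bigr)+O(N^{-K-1}),\label{eq:mainD}\\
\mu_{m,l}(N)&=\mu\Bigl(1+\sum_{n=1}^K\frac{D_n(\mu,m^2)}{N^n}\Bigr)+O(N^{-K-1}).\label{eq:mainN}
\end{align}
\end{theorem}

Here $\cZ_n[\,\cdot\,]$ denotes polynomials with coefficients in $\cZ_n$. Since $\lambda_1(R_N)=\lambda_{0,1}(N)$, the case $m=0$ of \eqref{eq:mainD} gives the following.

\begin{corollary}[The conjecture of Berghaus, Georgiev, Monien and Radchenko]\label{cor:conj}
For every $n$, the coefficient of $N^{-n}$ in \eqref{eq:known} is a polynomial in $\lambda$ with coefficients in $\cZ_n$. The same polynomials give the expansions of all radial branches.
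\end{corollary}

By \eqref{eq:lowweight}, the term in $N^{-4}$ is absent from \eqref{eq:known} because there is no single-valued zeta value of weight four. The same reason applies to every eigenvalue.

\begin{corollary}\label{cor:first}
For $n=1,2,4$ we have $C_n=D_n=0$, and for $n\le10$ only odd zeta values occur. Moreover,
\begin{equation}\label{eq:first}
C_3=4\zeta(3),\qquad C_5=(12-2X)\zeta(5),\qquad D_3=-\frac{4Y}{X-Y}\,\zeta(3).
\end{equation}
In particular, for large $N$ each Dirichlet eigenvalue $\lambda_k(R_N)$ is strictly decreasing in $N$, and each Neumann branch $\mu_{m,l}(N)$ with $m\ne0$ is strictly increasing in $N$.
\end{corollary}

These are results on the structure of the sharp constants, not new extremal inequalities. They say nothing about the polygonal problem for electrostatic capacity or about the spectral honeycomb conjecture for nonconvex cells, both of which, to our knowledge, remain open in general. We also make no claim that the series converge.

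The proof rests on two observations. The first is that the Schwarz--Christoffel density of the fundamental triangle of $R_N$, written in the variable $z=w^N$, is invariant under $z\mapsto1/\bar z$. The eigenvalue equation therefore extends to the Riemann sphere, where it has no boundary, and the two boundary conditions become parity conditions. The second is that on the sphere the equation factors into one equation in $\partial_z$ and one in $\partial_{\bar z}$. Each can be solved, order by order in $1/N$, within Brown's algebra of single-valued polylogarithms. Matching with a Bessel function at the cone point $z=0$ then determines the eigenvalue.

The use of the Schwarz--Christoffel map for this problem goes back to \cite{Molinari}, and the same density appears in \cite{BGMR,Wang,Li}. The principle that integration over the sphere produces single-valued periods is known from graphical functions and closed string amplitudes \cite{Schnetz,SS,BD}. What we add is the doubling and the factorization, which bring the polygon under this principle.

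Section~\ref{sec:cell} describes the doubled cell. Section~\ref{sec:formal} constructs the formal solutions. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:first} proves Corollary~\ref{cor:first}.

\section{Regular polygons and the doubled cell}\label{sec:cell}

Put $s=1/N$. The map
\[
f(w)=\int_0^w(1-\xi^N)^{-2s}\dd\xi
\]
sends the unit disk $\D$ conformally onto a regular $N$-gon and commutes with the rotation by $2\pi/N$. The circumradius of the image is $f(1)=\Gamma(1+s)\Gamma(1-2s)/\Gamma(1-s)$. Its area is therefore $\frac N2f(1)^2\sin(2\pi s)=\pi Z(s)$, where
\begin{equation}\label{eq:Z}
Z(s)=\frac{\Gamma(1+s)^2\,\Gamma(1-2s)}{\Gamma(1-s)^2\,\Gamma(1+2s)}
=\exp\sum_{\substack{k\ge3\\k\text{ odd}}}\frac{2^{k+1}-4}{k}\,\zeta(k)s^k .
\end{equation}
By conformal invariance and scaling, the eigenvalues of $R_N$ are the numbers $Z(s)L$, where $L$ is an eigenvalue of
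\begin{equation}\label{eq:disk}
-\Delta u=L\rho u\quad\text{in }\D,\qquad \rho(w)=|1-w^N|^{-4s},
\end{equation}
with the corresponding boundary condition. For large $N$ the weight $\rho$ is bounded below and lies in $L^2(\D)$, so the form domains are $H^1_0(\D)$ and $H^1(\D)$.

\begin{lemma}\label{lem:convergence}
Fix $m$ and $l$. As $N\to\infty$, the $l$th positive eigenvalue of \eqref{eq:disk} in $\cH_m$ tends to $j_{m,l}^2$ in the Dirichlet case and to $(j'_{m,l})^2$ in the Neumann case. The $k$th eigenvalue of \eqref{eq:disk} in the whole space tends to the $k$th eigenvalue of $\D$.
\end{lemma}

\begin{proof}
The substitution $z=w^N$ gives
\[
\|\rho-1\|_{L^2(\D)}^2=s\int_\D\bigl(|1-z|^{-4s}-1\bigr)^2|z|^{2s-2}\dd A(z)\longrightarrow0 .
\]
By the embedding $H^1(\D)\subset L^4(\D)$, we have $\bigl|\int(\rho-1)|u|^2\bigr|\le o(1)\|u\|_{H^1}^2$, uniformly in $u$. Apply the min--max principle to the quotient $\int\rho|u|^2/\int(|\nabla u|^2+\rho|u|^2)$, either in the whole space or in $\cH_m$. It shows that each bounded eigenvalue differs by $o(1)$ from the corresponding eigenvalue with weight $1$. With weight $1$, the space $\cH_m$ consists of the angular modes $m+kN$, $k\in\Z$. The eigenvalues of the modes with $k\ne0$ tend to infinity with $N$.
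\end{proof}

Counting multiplicities in Lemma~\ref{lem:convergence} shows that, for large $N$, the branches $\lambda_{m,l}(N)$ and $\mu_{m,l}(N)$ account for all positive eigenvalues in any fixed bounded range.

A function $u\in\cH_m$ can be written as $u(w)=e^{im\arg w}v(z)$, where
\[
z=w^N=e^{x+i\varphi},\qquad (x,\varphi)\in\Sigma:=(-\infty,0)\times(\R/2\pi\Z).
\]
Since $\log|w|=sx$, equation \eqref{eq:disk} becomes
\begin{equation}\label{eq:cell}
\cP_sv:=v_{xx}+(\partial_\varphi+ims)^2v+s^2LWv=0,
\qquad W=|z|^{2s}|1-z|^{-4s}.
\end{equation}
Up to a constant factor, the map $u\mapsto v$ is an isometry from $\cH_m\cap L^2(\rho)$ onto $L^2(\Sigma,W\dd x\dd\varphi)$. Equation \eqref{eq:cell} makes sense on all of $\C\setminus\{0,1\}$. Write
\[
D=z\partial_z=\tfrac12(\partial_x-i\partial_\varphi),\qquad
\bar D=\bar z\partial_{\bar z}=\tfrac12(\partial_x+i\partial_\varphi).
\]

\begin{proposition}[Doubling and factorization]\label{prop:double}
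The operator $\cP_s$ commutes with the reflection $\tilde v(z):=v(1/\bar z)$. Moreover, $\cP_sv=0$ whenever there is a function $y$ such that
\begin{equation}\label{eq:system}
2\bar Dv=s(y+mv),\qquad 2Dy=-s(my+LWv).
\end{equation}
\end{proposition}

\begin{proof}
The reflection is $(x,\varphi)\mapsto(-x,\varphi)$, and
\[
W(1/\bar z)=|z|^{-2s}\,|z|^{4s}\,|\bar z-1|^{-4s}=W(z).
\]
For the second assertion, $4D\bar D=\partial_x^2+\partial_\varphi^2$ and $\bar D-D=i\partial_\varphi$ give
\[
\cP_s=(2D+ms)(2\bar D-ms)+s^2LW .
\]
The system \eqref{eq:system} says that $(2\bar D-ms)v=sy$ and $(2D+ms)y=-sLWv$.
\end{proof}

Solutions that are odd under the reflection vanish on $x=0$, and even solutions have zero normal derivative there.

\section{Single-valued formal solutions}\label{sec:formal}

In this section $s$, $L$ and $m$ are indeterminates. The aim is Theorem~\ref{thm:formal}, which we can state after recalling Brown's functions.

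\subsection*{Step 1: Single-valued polylogarithms}

For $a\in\{0,1\}$ put $\ell_a=\log|z-a|^2$, so that $\ell_0=2x$. We use the following theorem of Brown \cite{Brown04}; see also \cite[Section~2]{Schnetz}. There is a family of single-valued real-analytic functions $\cL_\omega$ on $\C\setminus\{0,1\}$, indexed by the words $\omega$ in the letters $0,1$, with these properties.
\begin{itemize}
\item[(B1)] $\partial_z\cL_{a\omega}=\cL_\omega/(z-a)$. Also $\cL_{0^n}=\ell_0^n/n!$ for $n\ge0$, and every other $\cL_\omega$ tends to zero as $z\to0$. In particular $\cL_1=\ell_1$.
\item[(B2)] A product $\cL_\omega\cL_{\omega'}$ is a sum of functions $\cL_{\omega''}$ with $|\omega''|=|\omega|+|\omega'|$, given by the shuffle product.
\item[(B3)] Near $a\in\{0,1\}$, each $\cL_\omega$ is a polynomial in $\ell_a$ whose coefficients are real-analytic at $a$. Near $\infty$ it is a polynomial in $\ell_0$ whose coefficients are real-analytic in $1/z$.
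\end{itemize}
If $F=\sum_k\ell_a^kA_k(z)$ near $a$ as in (B3), define its \emph{leading polynomial} at $a$ by
\[
F^a(\ell)=\sum_kA_k(a)\ell^k .
\]
The map $F\mapsto F^a$ is a ring homomorphism, and as $z\to a$,
\begin{equation}\label{eq:polar}
(z-a)\partial_zF=(F^a)'(\ell_a)+o(1),\qquad
(\bar z-a)\partial_{\bar z}F=(F^a)'(\ell_a)+o(1).
\end{equation}
By definition, $\cZ_n$ is the $\Q$-span of the regularized values $\cL_\omega^1(0)$ at $z=1$ with $|\omega|=n$. Set
\[
\cS_n=\sum_{|\omega|\le n}\cZ_{n-|\omega|}\,\cL_\omega,\qquad \cS_n=0\ \text{ for }n<0 .
\]
By (B2), $\cS_k\cS_n\subset\cS_{k+n}$. By (B1), every $F\in\cS_n$ satisfies
\begin{equation}\label{eq:dz}
\partial_zF=\frac Az+\frac B{z-1}\qquad\text{with }A,B\in\cS_{n-1},
\end{equation}
and conversely, for any $A,B\in\cS_{n-1}$, equation \eqref{eq:dz} has a solution in $\cS_n$. We have $F^a(0)\in\cZ_n$, and \eqref{eq:polar} gives $(F^0)'=A^0$ and $(F^1)'=B^1$. By induction on $n$,
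\begin{equation}\label{eq:coeff}
\text{the coefficient of $\ell^k$ in $F^a(\ell)$ lies in $\cZ_{n-k}$}\qquad(F\in\cS_n).
\end{equation}

The next lemma is known \cite{Schnetz}. We include a proof because the field of coefficients is what matters here.

\begin{lemma}\label{lem:stable}
If $F\in\cS_n$, then $F(\bar z)$ and $F(1/z)$ belong to $\cS_n$. Consequently, for each $A\in\cS_{n-1}$, both $DF=A$ and $\bar DF=A$ have solutions in $\cS_n$.
\end{lemma}

\begin{proof}
We first show by induction on $n$ that
\begin{equation}\label{eq:dzbar}
\partial_{\bar z}F=\frac{F_0}{\bar z}+\frac{F_1}{\bar z-1}\qquad\text{with }F_0,F_1\in\cS_{n-1}.
\end{equation}
This is clear for $n=0$. For $n\ge1$, take $A,B$ from \eqref{eq:dz}, and let $A_a,B_a\in\cS_{n-2}$ be the functions given by \eqref{eq:dzbar} for $A$ and $B$. Choose $G_a\in\cS_{n-1}$ with $\partial_zG_a=A_a/z+B_a/(z-1)$. Then
\[
H=\partial_{\bar z}F-\frac{G_0}{\bar z}-\frac{G_1}{\bar z-1}
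\]
satisfies $\partial_zH=0$ and tends to zero at infinity. By \eqref{eq:polar},
\[
(\bar z-a)H=(F^a)'(\ell_a)-G_a^a(\ell_a)+o(1)\qquad(z\to a).
\]
An antiholomorphic function of logarithmic growth has a removable singularity. Hence the polynomial on the right is a constant $c_a$, and $H=c_0/\bar z+c_1/(\bar z-1)$. By \eqref{eq:coeff}, $c_a\in\cZ_{n-1}$. This proves \eqref{eq:dzbar} with $F_a=G_a+c_a$.

Now let $G(z)$ be $F(\bar z)$ or $F(1/z)$. In the two cases,
\[
\partial_zG=\frac{F_0(\bar z)}z+\frac{F_1(\bar z)}{z-1},
\qquad\text{respectively}\qquad
\partial_zG=-\frac{A(1/z)+B(1/z)}z+\frac{B(1/z)}{z-1}.
\]
By induction the numerators lie in $\cS_{n-1}$, so some $G_*\in\cS_n$ has $\partial_zG_*=\partial_zG$. The difference $G-G_*$ is antiholomorphic with logarithmic growth at $0,1,\infty$, and is therefore constant. In both cases $G^1=F^1$, so the constant equals $F^1(0)-G_*^1(0)\in\cZ_n$. Thus $G\in\cS_n$.

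The equation $DF=A$ is \eqref{eq:dz} with $B=0$. The equation $\bar DF=A$ is reduced to it by the substitution $z\mapsto\bar z$.
\end{proof}

\subsection*{Step 2: Formal series and their Cauchy data}

Introduce the rings of formal power series
\[
\cR=\Bigl\{\sum_{n\ge0}s^nc_n:\ c_n\in\cZ_n[L,m]\Bigr\},\qquad
\cG=\Bigl\{\sum_{n\ge0}s^nF_n:\ F_n\in\cS_n[L,m]\Bigr\}.
\]
Then $\cR\subset\cG$, and every element of $\cR$ with constant term $1$ is invertible in $\cR$. The density belongs to $\cG$, because
\begin{equation}\label{eq:Wseries}
W=\exp\bigl(s(\ell_0-2\ell_1)\bigr).
\end{equation}
By Lemma~\ref{lem:stable}, $\cG$ is stable under $F\mapsto\tilde F$.

For $F\in\cG$, let $F^\circ(x)=\sum_ns^nF_n^0(2x)$ be its leading part at $z=0$. For example, $W^\circ=e^{2sx}$. Define the \emph{Cauchy data} of $F$ by
\[
a(F)=F^\circ(0),\qquad p(F)=s^{-1}\partial_xF^\circ(0).
\]
Both belong to $\cR$, by \eqref{eq:coeff}.

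Call $F\in\cG$ \emph{regular at $1$} if every leading polynomial $F_n^1$ is constant. In that case (B3) shows that $F_n$ is bounded near $z=1$ and that its gradient grows at most like a power of $|\ell_1|$.

\begin{theorem}\label{thm:formal}
There are series $V^{D},V^{N}\in\cG$, regular at $1$, which solve $\cP_sV=0$ and satisfy
\begin{align*}
\tilde V^{D}&=-V^{D}, & a(V^{D})&=\kappa, & p(V^{D})&=1,\\
\tilde V^{N}&=V^{N}, & a(V^{N})&=1, & p(V^{N})&=\nu,
\end{align*}
where $\kappa,\nu\in\cR$ have zero constant term. Moreover, $V^{D}=sx+O(s^2)$ and $V^{N}=1+O(s^2)$.
\end{theorem}

\subsection*{Step 3: Proof of Theorem~\ref{thm:formal}}

\begin{proof}
We look for $v=\sum s^nv_n$ and $y=\sum s^ny_n$ in $\cG$ solving \eqref{eq:system}. Take $v_0=1$ and $y_0=1-m$. For $n\ge1$ the equations are
\begin{equation}\label{eq:recursion}
2\bar Dv_n=y_{n-1}+mv_{n-1},\qquad
2Dy_n=-my_{n-1}-L\,(Wv)_{n-1},
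\end{equation}
where $(Wv)_{n-1}$ is the coefficient of $s^{n-1}$ in $Wv$. By induction and \eqref{eq:Wseries}, the right-hand sides lie in $\cS_{n-1}[L,m]$. Lemma~\ref{lem:stable} therefore provides $v_n,y_n\in\cS_n[L,m]$. Since $2\bar Dv_1=1$, we may take $v_1=x$. By Proposition~\ref{prop:double}, $\cP_sv=0$.

The series $v$ is regular at $1$. Indeed, \eqref{eq:recursion} shows that $\bar Dv_n$ has at most logarithmic growth at $z=1$, and then \eqref{eq:polar} forces $(v_n^1)'=0$.

By Proposition~\ref{prop:double} and Lemma~\ref{lem:stable}, $\tilde v$ is another solution in $\cG$, and it is also regular at $1$. Put
\[
v^-=\tfrac12(v-\tilde v)=sx+O(s^2),\qquad v^+=\tfrac12(v+\tilde v)=1+O(s^2).
\]
The series $p(v^-)$ and $a(v^+)$ lie in $\cR$ and have constant term $1$, so they are invertible in $\cR$. The series $a(v^-)$ and $p(v^+)$ have zero constant term. Hence $V^{D}=v^-/p(v^-)$ and $V^{N}=v^+/a(v^+)$ have all the required properties.
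\end{proof}

We shall also need the leading parts of these solutions. Under $F\mapsto F^\circ$, both $D$ and $\bar D$ become $\frac12\partial_x$. Thus every solution $V\in\cG$ of $\cP_sV=0$ satisfies
\begin{equation}\label{eq:leading}
V^\circ_{xx}=s^2(m^2-Le^{2sx})V^\circ .
\end{equation}
In the variable $t=sx$, this is Bessel's equation
\begin{equation}\label{eq:bessel}
b''(t)=(m^2-Le^{2t})\,b(t).
\end{equation}
Let $b_0$ and $b_1$ be its solutions with Cauchy data $(1,0)$ and $(0,1)$ at $t=0$. Then, as formal series in $s$,
\begin{equation}\label{eq:leadingsol}
V^\circ(x)=a(V)\,b_0(sx)+p(V)\,b_1(sx).
\end{equation}

\section{Proof of the single-valued expansion}\label{sec:proof}

Fix $m\in\Z$ and $l\ge1$, and write $J=J_{|m|}$. The solution of \eqref{eq:bessel} that corresponds to a function regular at the center of the disk is $J(\sqrt L\,e^t)$. Put
\[
Q(L)=\frac{J(\sqrt L)}{\sqrt L\,J'(\sqrt L)} .
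\]
Comparing Cauchy data with \eqref{eq:leadingsol} suggests the equations
\begin{equation}\label{eq:quant}
Q(L)=\kappa(s,L,m)\quad\text{(Dirichlet)},\qquad
1/Q(L)=\nu(s,L,m)\quad\text{(Neumann)}.
\end{equation}
We first solve them formally, and then show that they give the eigenvalues to all orders.

\begin{lemma}\label{lem:inversion}
The first equation in \eqref{eq:quant} has a unique formal solution $L=\lambda e^{2\eta}$ with $\lambda=j_{m,l}^2$ and $\eta=\sum_{n\ge1}\eta_ns^n$. The second has a unique formal solution $L=\mu e^{2\eta}$ with $\mu=(j'_{m,l})^2$. The coefficients are given by expressions independent of $m$ and $l$, and
\[
\eta_n\in\cZ_n[\lambda,m],\qquad\text{respectively}\qquad\eta_n\in\cZ_n[\mu,m,(\mu-m^2)^{-1}].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bessel}, the function $q(\eta)=Q(\lambda e^{2\eta})$ solves the Riccati equation
\[
q'=1+(\lambda e^{2\eta}-m^2)q^2,\qquad q(0)=0 .
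\]
Hence $q(\eta)=\eta+\sum_{k\ge2}q_k\eta^k$ with $q_k\in\Q[\lambda,m^2]$, and the Dirichlet equation reads
\[
\eta=\kappa(s,\lambda e^{2\eta},m)-\sum_{k\ge2}q_k\eta^k .
\]
Since $\kappa$ has zero constant term, the coefficient of $s^n$ on the right involves only $\eta_1,\dots,\eta_{n-1}$. It is a $\Q[\lambda,m]$-linear combination of products of these and of coefficients of $\kappa$, of total weight $n$. The claim follows by induction from $\cZ_k\cZ_{n-k}\subset\cZ_n$.

In the Neumann case, $r(\eta)=1/Q(\mu e^{2\eta})$ solves
\[
r'=m^2-\mu e^{2\eta}-r^2,\qquad r(0)=0 .
\]
Thus $r(\eta)=(m^2-\mu)\eta+\sum_{k\ge2}r_k\eta^k$ with $r_k\in\Q[\mu,m^2]$. Since $j'_{m,l}>|m|$, we may divide by $m^2-\mu$ and argue as before.
\end{proof}

\begin{proposition}\label{prop:quasimode}
The formal solutions in Lemma~\ref{lem:inversion} are the asymptotic expansions, as $N\to\infty$, of the $l$th positive Dirichlet and Neumann eigenvalues of \eqref{eq:disk} in $\cH_m$.
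\end{proposition}

\begin{proof}
Fix $K\ge2$. Below, $C$ denotes constants that are independent of small $s$ and of $L$ in a fixed small neighborhood of $\lambda$ or $\mu$.

\smallskip
\emph{The trial function.} Let $V=\sum s^nV_n$ be $V^{D}$ or $V^{N}$, and put
\[
U_n=V_n-V_n^0(2x).
\]
By (B3), $U_n$ and its gradient in $(x,\varphi)$ are $O(e^x|x|^n)$ as $x\to-\infty$. Near $z=1$, $U_n$ is bounded and its gradient has at most logarithmic growth.

Let $\kappa_K$ be the truncation of $\kappa$ after the term in $s^K$, and let $\nu_K$ be the truncation of $\nu$ after the term in $s^{K-1}$. In the Dirichlet and Neumann cases respectively, set
\[
B(x)=\kappa_K\,b_0(sx)+b_1(sx),\qquad B(x)=b_0(sx)+\nu_K\,b_1(sx),
\]
and define on $\Sigma$
\begin{equation}\label{eq:trial}
v_K=B(x)+\sum_{n=0}^Ks^nU_n .
\end{equation}
Because $b_1(0)=0$, formula \eqref{eq:leadingsol} shows that the Taylor series of $v_K$ in $s$ agrees with $V$ through order $K$.

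\smallskip
\emph{The boundary condition.} In the Dirichlet case every $V_n$ is odd, so on $x=0$,
\[
v_K=\kappa_K-\sum_{n\le K}s^nV_n^0(0)=0 .
\]
In the Neumann case every $V_n$ is even. On $x=0$, away from $z=1$, we then have
\[
\partial_xv_K=s\nu_K-\sum_{n\le K}2s^n(V_n^0)'(0)=0 .
\]

\smallskip
\emph{The residual.} Since $B$ solves \eqref{eq:leading},
\begin{equation}\label{eq:residual}
\cP_sv_K=s^2L\,(W-e^{2sx})B+\cP_s\sum_{n\le K}s^nU_n .
\end{equation}
Fix $L$ and a point of $\Sigma$, and regard \eqref{eq:residual} as a smooth function of $s\in[0,s_0]$. Its Taylor coefficients through order $K$ vanish, because $\cP_sV=0$. We bound its derivative of order $K+1$ in $s$.

The terms $s^n(\partial_x^2+\partial_\varphi^2)U_n$ with $n\le K$ do not contribute. The other terms in $\cP_s\sum s^nU_n$ contain only $U_n$, $\partial_\varphi U_n$ and $W$. As $x\to-\infty$, each $s$-derivative of
\[
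W-e^{2sx}=e^{2sx}\bigl(|1-z|^{-4s}-1\bigr)
\]
is $O(e^x)$ times a power of $|x|$. By \eqref{eq:bessel}, each $s$-derivative of $B$ is $O(e^{Cs|x|})$ times a power of $|x|$. Near $z=1$, each $s$-derivative of $W$ is $O(|1-z|^{-4s})$ times a power of $|\ell_1|$. If $s_0$ is small enough, Taylor's formula therefore gives
\[
|\cP_sv_K|\le Cs^{K+1}e^{x/2}\bigl(1+|1-z|^{-1/2}\bigr)\qquad\text{on }\Sigma .
\]
Since $W\ge2^{-4s}e^{2sx}$ on $\Sigma$, it follows that
\begin{equation}\label{eq:resbound}
\int_\Sigma\frac{|\cP_sv_K|^2}{W}\dd x\dd\varphi\le Cs^{2K+2}.
\end{equation}

\smallskip
\emph{The choice of $L$.} Let $L_K(s)$ be the solution of $Q(L)=\kappa_K(s,L,m)$ near $\lambda$, or of $1/Q(L)=\nu_K(s,L,m)$ near $\mu$. The derivatives $q'(0)$ and $r'(0)$ are nonzero, so by the implicit function theorem $L_K$ exists and is analytic at $s=0$. Its Taylor series agrees with the formal solution of Lemma~\ref{lem:inversion} through order $K-1$.

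For $L=L_K(s)$, the Cauchy data show that $B(x)$ is a multiple of $J(\sqrt L\,e^{sx})$, and the factor tends to a nonzero limit as $s\to0$. Thus
\[
u_K(w)=e^{im\arg w}v_K(w^N)
\]
is the sum of a smooth function on $\D$ and a term that is $O(|w|^{N/2})$ at the origin. It lies in $H^1(\D)\cap\cH_m$ and satisfies the boundary condition. Its gradient is bounded near the origin and grows at most logarithmically at the $N$th roots of unity. These points therefore contribute no boundary terms in Green's formula. Together with \eqref{eq:resbound}, this shows that $u_K$ is in the domain of the self-adjoint operator associated with \eqref{eq:disk} in $\cH_m$.

On the region $-2/s<x<-1/s$, the weight $W$ is bounded below and $v_K-B$ is exponentially small. Hence $\int_\Sigma W|v_K|^2\ge1/(Cs)$. By the spectral theorem and \eqref{eq:resbound}, the distance from $L_K(s)$ to the spectrum in $\cH_m$ is at most
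\[
\frac{\|s^{-2}W^{-1}\cP_sv_K\|_{L^2(W)}}{\|v_K\|_{L^2(W)}}\le Cs^{K-1/2}.
\]
By Lemma~\ref{lem:convergence}, for large $N$ the only eigenvalue in $\cH_m$ near $\lambda$, or near $\mu$, is the $l$th positive one. Since $K$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:cell} and Proposition~\ref{prop:quasimode}, the quotients $\lambda_{m,l}(N)/\lambda$ and $\mu_{m,l}(N)/\mu$ have the asymptotic expansions
\begin{equation}\label{eq:product}
Z(s)\,e^{2\eta(s)},
\end{equation}
with the respective series $\eta$ of Lemma~\ref{lem:inversion}. By \eqref{eq:Z} and \eqref{eq:lowweight}, the coefficient of $s^n$ in $Z(s)$ lies in $\cZ_n$. Hence the coefficient of $s^n$ in \eqref{eq:product} lies in $\cZ_n[\lambda,m]$, respectively in $\cZ_n[\mu,m,(\mu-m^2)^{-1}]$.

It remains to eliminate odd powers of $m$. Complex conjugation maps $\cH_m$ onto $\cH_{-m}$, so the eigenvalues for $m$ and $-m$ coincide. We may therefore average the two expansions, which leaves only even powers of $m$. This proves \eqref{eq:mainD} and \eqref{eq:mainN}.
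\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Take $m=0$ in \eqref{eq:mainD}. The coefficients of an asymptotic series are unique, and a polynomial is determined by its values at the infinitely many points $j_{0,l}^2$. Hence the polynomials $C_n(X,0)$ are those of \cite{BGMR}.
\end{proof}

\section{First coefficients and monotonicity}\label{sec:first}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
The first sentence follows from Theorem~\ref{thm:main} and the description of $\cZ_n$ in low weight. To compute \eqref{eq:first}, let $\langle\cdot\rangle$ denote the mean in $\varphi$. All estimates $O(s^k)$ in this computation refer to formal series. For $x<0$ we have $|1-z|^{-4s}=\exp\bigl(4s\sum_k\operatorname{Re}z^k/k\bigr)$, so
\[
\langle W-W^\circ\rangle=4s^2h(x)+O(s^3),\qquad h(x)=\sum_{k\ge1}\frac{e^{2kx}}{k^2}.
\]
Let $V$ be $V^{D}$ or $V^{N}$, and put $E=\langle V\rangle-V^\circ$. The coefficients of $E$ decay exponentially as $x\to-\infty$. Averaging \eqref{eq:cell} and subtracting \eqref{eq:leading} gives
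\begin{equation}\label{eq:E}
E''+s^2(Le^{2sx}-m^2)E=-s^2L\,\langle(W-W^\circ)V\rangle .
\end{equation}

Consider first $V=V^{D}=sx+O(s^2)$. By \eqref{eq:cell}, the Laplacians of $V_2$ and $V_3$ in $(x,\varphi)$ are successively $0$ and $(m^2-L)x$. Here we use that a harmonic function on $\C\setminus\{0,1\}$, bounded near $1$ and of logarithmic growth at $0$ and $\infty$, is affine in $x$. Thus $V$ depends only on $x$ up to $O(s^4)$, and \eqref{eq:E} gives
\[
E''=-4Ls^5\,xh(x)+O(s^6).
\]
Since $\langle V\rangle$ vanishes at $x=0$,
\[
-\kappa=E(0)=-\int_{-\infty}^0xE''\dd x=4Ls^5\int_{-\infty}^0x^2h\dd x+O(s^6)=L\zeta(5)s^5+O(s^6).
\]
Hence $\eta=-\lambda\zeta(5)s^5+O(s^6)$. By \eqref{eq:Z}, $Z(s)=1+4\zeta(3)s^3+12\zeta(5)s^5+O(s^6)$, and \eqref{eq:product} yields the stated values of $C_3$ and $C_5$. For $m=0$ they agree with \eqref{eq:known}.

For $V=V^{N}=1+O(s^2)$, equation \eqref{eq:E} gives $E''=-4Ls^4h+O(s^5)$. Since $\partial_x\langle V\rangle$ vanishes at $x=0$,
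\[
-s\nu=E'(0)=-4Ls^4\int_{-\infty}^0h\dd x+O(s^5)=-2L\zeta(3)s^4+O(s^5).
\]
Therefore $(m^2-\mu)\eta=2\mu\zeta(3)s^3+O(s^4)$, and
\[
D_3=4\zeta(3)-\frac{4\mu\,\zeta(3)}{\mu-m^2}=-\frac{4m^2\zeta(3)}{\mu-m^2}.
\]

Finally, all Dirichlet branches that converge to a given eigenvalue $\lambda$ of the disk equal $\lambda(1+4\zeta(3)N^{-3})+O(N^{-5})$. If $\lambda=\lambda_k(\D)$, then
\[
\lambda_k(R_N)-\lambda_k(R_{N+1})=\frac{12\zeta(3)\lambda}{N^4}+O(N^{-5}),
\]
which is positive for large $N$. In the same way,
\[
\mu_{m,l}(N+1)-\mu_{m,l}(N)=\frac{12\zeta(3)\,m^2\mu}{(\mu-m^2)N^4}+O(N^{-5}),
\]
which is positive for large $N$ when $m\ne0$.
\end{proof}

\begin{remark}[Torsional rigidity is not single-valued]
Theorem~\ref{thm:main} has no analogue for torsion. By \cite[Theorem~1.4]{GHLZ},
\[
\frac8\pi\,T(R_N)=1-\frac{8\zeta(3)}{N^3}+\frac{16\zeta(4)}{N^4}+O(N^{-5}),
\]
whereas $\cZ_4=0$. Our argument breaks down at Proposition~\ref{prop:double}. The odd extension of the torsion function solves an equation whose source changes sign across $|z|=1$, so the boundary does not disappear on the double. The leading term of the Kohler--Jobin slack computed in \cite[Section~6]{GHL} comes entirely from this even zeta value, which cannot occur in the expansion of any eigenvalue.
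\end{remark}

\end{document}
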